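\documentclass[aps,pra,twocolumn,groupedaddress]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\def\Tr{\operatorname{Tr}}
\def\Ai{\operatorname{Ai}}

\begin{document}

\title{How close can a positive Wigner function come to the single shots of $N$ bosons?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In \cite{SK} Sakmann and Kasevich simulated single experimental shots by drawing particle positions from $|\Psi|^2$, where $\Psi$ is an $N$-boson wave function. In their reply \cite{Reply} to Drummond and Brand \cite{DB} they maintained that positive Wigner functions, and with them the trajectories of the truncated Wigner approximation, cannot serve this purpose. Their arguments exclude an exact correspondence. They do not answer the objection \cite{DB,Olsen} that the correspondence is only meant to be approximate and should improve with the number of particles per mode.

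Here we answer it with matching upper and lower bounds that hold for every number $N$ of bosons and every number $M$ of modes. For $M\ll N^{2/3}$ the shots of every Wigner-positive state are almost perfectly distinguishable from those of every $N$-boson state. The exponent $2/3$ is optimal: for $M\gg N^{2/3}$ and even $N$ the two can agree almost perfectly. We begin with what is known.

One, a pure state with a non-negative Wigner function is Gaussian \cite{Hudson,Soto}. This is the fact about $N$-boson states invoked in \cite{Reply}. It gives no distance, and mixed Wigner-positive states need not be Gaussian.

Two, Lewis-Swan, Olsen and Kheruntsyan \cite{LewisSwan} compared binned Wigner samples with the particle number distribution of the \emph{same} state, and found cases of both agreement and failure. This does not tell how well a freely chosen Wigner function can imitate a state of definite particle number.

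Three, the closest result to ours is due to Chabaud, Emeriau and Grosshans \cite{CEG}. They introduced the largest fidelity $\omega_N$ of a Wigner-positive state with the single-mode Fock state $|N\rangle$. They found $\omega_1=\omega_2=1/2$, numerical upper and lower bounds for $N\le10$, and an analytical lower bound of order $N^{-1/2}$, and they extended their semidefinite programs to several modes. We are not aware of an earlier determination of the order of $\omega_N$. The scale $N^{1/3}$ that appears below is familiar from the number fluctuations of optimally squeezed coherent states \cite{BS} and from the Airy profile of Wigner functions at fixed $M$ \cite{Berry,HZ}.

We call a state $\rho$ of $M$ modes Wigner-positive if $W_\rho\ge0$. It may be mixed and non-Gaussian. A shot records all particles and therefore reveals their number $\hat N$. For a counting tolerance $\Delta\ge0$ define
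\begin{equation}
\omega(N,M,\Delta)=\sup_{W_\rho\ge0}\ \mathrm{Prob}_\rho\big(|\hat N-N|\le\Delta\big),
\end{equation}
and let $\omega(N,M)=\omega(N,M,0)$.

On $M$ sites, $1-\omega(N,M)$ is exactly the infimum of the total variation distance between the shots of a pure $N$-boson state and those of a Wigner-positive state. It is also the trace distance between the set of all $N$-boson states and the set of Wigner-positive states. These facts and the following theorems are proven in the Supplementary Information. Throughout, $c$ and $C$ denote positive absolute constants, and
\begin{equation}
\Lambda=\ln\big(2+N^{2/3}/M\big).
\end{equation}

\emph{Theorem 1.} For all $N,M\ge1$ and $\Delta\ge0$,
\begin{equation}\label{main}
\begin{gathered}
cB\le\omega(N,M,\Delta)\le CB,\\
B=\min\Big\{1,\ \frac{1+\Delta+\sqrt{M/\Lambda}}{N^{1/3}}\Big\}.
\end{gathered}
\end{equation}

For $M=1$ this shows that $\omega_N$ is of order $N^{-1/3}$. More generally, any $N$-boson state in a fixed number of orbitals, such as the multiconfigurational states used in \cite{SK}, has fidelity $O(N^{-1/3})$ with every Wigner-positive state. The error thus tends to its largest possible value as the occupation per mode grows. Particle number variation in an experiment \cite{DB} does not change this as long as it is small compared with $N^{1/3}$. According to (\ref{main}), $\omega(N,M)\to0$ if and only if $M/N^{2/3}\to0$. The next theorem describes the other side of the threshold.

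\emph{Theorem 2.} Let $M=\lceil KN^{2/3}\rceil$ with $K>0$ fixed. Then $\limsup_{N\to\infty}\omega(N,M)<1$. For every $\epsilon>0$, every sufficiently large $K$, and all sufficiently large $N$ (depending on $\epsilon$ and $K$), one has for even $N$
\begin{equation}\label{even}
e^{-(1+\epsilon)K^3/96}\le1-\omega(N,M)\le e^{-(1-\epsilon)K^3/96},
\end{equation}
and for odd $N$
\begin{equation}\label{odd}
0\le\tfrac12-\omega(N,M)\le e^{-(1-\epsilon)K^3/96}.
\end{equation}

Adding empty modes preserves Wigner positivity, so $\omega$ is nondecreasing in $M$. Hence, as $N\to\infty$, $\omega(N,M)\to1$ if and only if $M/N^{2/3}\to\infty$ and $N$ is eventually even. For odd $N$ the corresponding limit is $1/2$. The exclusion of mixed Wigner-positive states in \cite{Reply} is therefore not robust above the threshold, although each mode may still hold arbitrarily many particles. For example, the shots of the pure state with equal amplitudes on all configurations of $N$ bosons are then reproduced to arbitrary accuracy.

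Furthermore, it was objected in \cite{Olsen} that the truncated Wigner method samples a positive approximation, to which statements about true Wigner functions do not apply. Our last theorem concerns the trajectories themselves. A trajectory is a point $\alpha(t)\in\mathbb C^M$, and expectation values are estimated by averaging Weyl symbols over trajectories \cite{Blakie}. The particle number of a trajectory is $|\alpha|^2-M/2$. For an isolated, number-conserving system it is a constant of the motion.

\emph{Theorem 3.} (a) For $M\le N^{2/3}$ there is an observable $f(\hat N)$ with $0\le f\le1$ and $f(N)=1$ whose Weyl symbol is bounded in modulus by $C(1+\sqrt{M/\Lambda})N^{-1/3}$ on the entire phase space.

(b) For any $M$, let trajectories of an isolated, number-conserving system start from the Wigner function of a Wigner-positive state. Then at every time
\begin{equation}\label{traj}
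\mathrm{Prob}\Big(\big||\alpha|^2-\tfrac M2-N\big|\le\tfrac12\Big)\le\frac{C}{N^{1/3}+\sqrt M}.
\end{equation}

In part (a) every shot of an $N$-boson state gives $f=1$. For $M\ll N^{2/3}$ every ensemble of trajectories predicts a value close to $0$, whatever its dynamics and whether or not it represents a quantum state. Part (b) shows that above the threshold, where a Wigner-positive state can have the right shots, its trajectories are still not those shots.

Summarizing, the qualitative obstruction of \cite{Reply} is replaced by the law (\ref{main}), which is optimal up to constant factors in all three parameters and ends at $M\sim N^{2/3}$.

Finally, we note the limits of these results. The obstruction requires counting with an error small compared with $N^{1/3}$. It does not contradict the success of truncated Wigner calculations for low-order moments or coarse images \cite{Blakie,Olsen}. We have not evaluated $c$ and $C$, and we make no claim about the convergence of the multiconfigurational method, the other subject of \cite{DB,Reply}. It would be interesting to know how many modes are needed to imitate the shots of a prescribed state, such as two colliding condensates.

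\section*{Supplementary Information}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Preliminaries}

For a trace-class operator $X$ let
\[
W_X(\alpha)=(2/\pi)^M\Tr\big[XD(\alpha)(-1)^{\hat N}D^\dagger(\alpha)\big],
\]
where $D(\alpha)$ is the displacement operator. We write $u=2|\alpha|^2$ and $\nu=2N+M$. The projector onto $n$ particles is $\Pi_n$, its rank is $d_n$, and $p_n=\Tr\rho\Pi_n$. We use the standard formulas \cite{CG} $\Tr XY=\pi^M\int W_XW_Y$ and, for $|z|<1$,
\begin{equation}\label{Wz}
W_{z^{\hat N}}=\Big[\frac{2}{\pi(1+z)}\Big]^Me^{-su},\qquad s=\frac{1-z}{1+z}.
\end{equation}
They give $\Tr\rho z^{\hat N}=(1+s)^M\int W_\rho e^{-su}$. If $W_\rho\ge0$, the limit $z\uparrow1$ shows that $W_\rho$ is a probability density. We denote averages over it by $\mathbb E$. For $z\to e^{i\theta}$ with $|\theta|<\pi$, dominated convergence gives
\begin{equation}\label{char}
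\sum_np_ne^{in\theta}=(1-i\tau)^M\,\mathbb E\,e^{i\tau u},\qquad\tau=\tan\frac\theta2 .
\end{equation}
The Weyl symbol of $e^{i\theta\hat N}$ is $(1-i\tau)^Me^{i\tau u}$, where $1-i\tau=(1+\tau^2)^{1/2}e^{-i\theta/2}$.

Averaging $\rho$ over the mode rotations $U(M)$ gives $\sum_np_n\Pi_n/d_n$. This preserves Wigner positivity, the $p_n$ and the distribution of $u$. The averaged Wigner function depends on $u$ only, so its sign is that of the radial density $\sum_np_nw_n(u)$. Here $w_n$ is the signed density of $u$ for $\Pi_n/d_n$. Expanding (\ref{Wz}) in $z$ yields
\begin{equation}\label{lag}
\frac{w_n(u)}{w_0(u)}=(-1)^n\frac{L_n^{M-1}(2u)}{L_n^{M-1}(0)},\quad w_0(u)=\frac{u^{M-1}e^{-u}}{(M-1)!},
\end{equation}
with Laguerre polynomials $L_n^{M-1}$. For $\operatorname{Re}s\ge0$ the trace formula gives
\begin{equation}\label{lap}
F_n(s)\equiv\int_0^\infty e^{-su}w_n(u)\,du=\frac{(1-s)^n}{(1+s)^{n+M}}.
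\end{equation}

We also need van der Corput's lemma (\cite{Stein}, Chapter VIII, Section 1.2). Let $\Phi$ be real and smooth with $|\Phi^{(k)}|\ge\mu$ on an interval, where $k=2$ or $3$, or $k=1$ and $\Phi'$ is monotone. Then
\begin{equation}\label{vdc}
\Big|\int Ae^{i\Phi}d\tau\Big|\le C\mu^{-1/k}\Big(\sup|A|+\int|A'|\,d\tau\Big).
\end{equation}

The interpretations of $\omega$ follow directly. Counting particles shows that both distances are at least $1-\omega(N,M)$. Conversely, take a Wigner-positive $\rho$ with $p_N>0$. The pure state with amplitudes $(\langle\vec n|\rho|\vec n\rangle/p_N)^{1/2}$ on the $N$-boson configurations $\vec n$ has the shots of $\rho$ conditioned on $\hat N=N$. Their total variation distance from the shots of $\rho$ is $1-p_N$. Likewise, the average of $\rho$ has trace distance $1-p_N$ from $\Pi_N/d_N$.

If an $N$-boson state occupies only $M$ orbitals of a larger system, we trace out the others. This preserves Wigner positivity and cannot lower the fidelity, which is therefore at most $\omega(N,M)$.

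\section{Upper bound in Theorem 1 and proof of Theorem 3}

For $M>N^{2/3}$ we have $B\ge c$ and the upper bound is trivial. Let $M\le N^{2/3}$ and set
\[
T=\min\Big\{\frac12,\frac1{2\Delta},\sqrt{\frac{\Lambda}{2M}}\Big\},\qquad\Omega=2\arctan T,
\]
so that $T\le\Omega\le2T$. Consider the Fej\'er kernel
\begin{align}
f(n)&=\frac1\Omega\int_{-\Omega}^{\Omega}\Big(1-\frac{|\theta|}\Omega\Big)e^{i\theta(n-N)}d\theta\nonumber\\
&=\Big[\frac{\sin(\Omega(n-N)/2)}{\Omega(n-N)/2}\Big]^2.\label{fejer}
\end{align}
It satisfies $0\le f\le1$ and $f(N)=1$. Since $\Omega\Delta\le1$, also $f(n)\ge0.9$ for $|n-N|\le\Delta$. Substituting $\tau=\tan(\theta/2)$, the Weyl symbol of $f(\hat N)$ is $I(u)=\int_{-T}^TAe^{i\Phi}d\tau$ with
\begin{align*}
A(\tau)&=\frac2\Omega\Big(1-\frac{2\arctan|\tau|}\Omega\Big)(1+\tau^2)^{M/2-1},\\
\Phi(\tau)&=u\tau-\nu\arctan\tau.
\end{align*}
By symmetry it suffices to treat $\tau\ge0$. The higher derivatives of $\Phi$ do not depend on $u$. On $[0,1/2]$ they obey
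\[
\Phi''=\frac{2\nu\tau}{(1+\tau^2)^2}\ge\nu\tau,\qquad
\Phi'''=\frac{2\nu(1-3\tau^2)}{(1+\tau^2)^3}\ge\frac\nu4.
\]
The amplitude is a product of two non-negative monotone functions. On $[0,\tau']$ its supremum and its variation are therefore at most $CT^{-1}e^{M\tau'^2/2}$.

On $[0,\min(T,M^{-1/2})]$ we apply (\ref{vdc}) with $k=3$ and obtain $CT^{-1}\nu^{-1/3}$. On the remaining interval, if there is one, $\Phi''\ge\nu/\sqrt M$ and $e^{MT^2/2}\le e^{\Lambda/4}$. Thus (\ref{vdc}) with $k=2$ gives $CT^{-1}(Me^{\Lambda})^{1/4}\nu^{-1/2}$. Since $Me^\Lambda=2M+N^{2/3}\le3N^{2/3}$ and $\nu\ge N$, we arrive at
\begin{equation}\label{symbol}
\sup_u|I(u)|\le\frac{C}{TN^{1/3}}\le C\,\frac{1+\Delta+\sqrt{M/\Lambda}}{N^{1/3}}.
\end{equation}
For $\Delta=0$ this is Theorem 3(a). For a Wigner-positive state, (\ref{char}) gives
\[
0.9\,\mathrm{Prob}_\rho(|\hat N-N|\le\Delta)\le\sum_np_nf(n)=\mathbb E\,I(u),
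\]
and the upper bound in (\ref{main}) follows.

For Theorem 3(b) it suffices to consider $t=0$, since $u$ is conserved. The event in (\ref{traj}) is $|u-\nu|\le1$. On it the non-negative function $g(u)=[\sin((u-\nu)/4)/((u-\nu)/4)]^2$ exceeds $0.9$. By (\ref{char}),
\[
\mathbb E\,g=\sum_np_n\int_{-1/2}^{1/2}\frac{2(1-2|\tau|)}{(1+\tau^2)^{M/2}}\,e^{i\Phi_n(\tau)}d\tau,
\]
where $\Phi_n=(2n+M)\arctan\tau-\nu\tau$. Taking absolute values bounds each integral by $CM^{-1/2}$. Moreover, the amplitude has supremum $2$ and variation $4$. If $2n+M\ge\nu/2$, then $|\Phi_n'''|\ge\nu/8$. Otherwise $|\Phi_n'|\ge\nu/2$, and $\Phi_n'$ is monotone on each half of the interval. In both cases (\ref{vdc}) bounds the integral by $C\nu^{-1/3}$. This proves (\ref{traj}).

\section{Lower bound in Theorem 1}

We start from a Gaussian state with number fluctuations of order $N^{1/3}$. We project it onto every $h$-th particle number, which multiplies $p_N$ by $h$ before normalization. We then remove the resulting negativity by admixing Gaussian states. Such an admixture is a standard device. The point is that the additional modes keep its weight bounded.

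\emph{The squeezed mode.} Write $\alpha_1=(x+iy)/\sqrt2$. Let $\psi$ be the pure Gaussian state in whose Wigner function $x$ and $y$ are independent, with means $x_0,0$ and variances $1/(2\lambda),\lambda/2$. We claim that there are constants $c_0,\delta\in(0,1]$ with the following property. For every large integer $L$, with $\lambda=L^{1/3}$ and a suitable $x_0$,
\begin{equation}\label{local}
|\langle n|\psi\rangle|^2\ge c_0/\lambda\qquad\text{for }|n-L|\le\delta\lambda.
\end{equation}
By (\ref{char}), $\chi(\theta)=\langle\psi|e^{i\theta\hat n}|\psi\rangle$ equals
\[
\frac{1-i\tau}{\sqrt{1-i\tau/\lambda}\,\sqrt{1-i\tau\lambda}}\exp\Big(\frac{i\tau x_0^2}{1-i\tau/\lambda}\Big).
\]
The prefactor has modulus at most one. Put $x_0^2=2L+2b\lambda$ with $b$ fixed. For large $L$ we have $x_0^2\ge\lambda^3$ and $\min(\tau^2,\lambda^2)\ge\theta^2/4$, so
\[
|\chi(\theta)|\le\exp\Big(-\frac{\lambda^4\tau^2}{\lambda^2+\tau^2}\Big)\le e^{-\lambda^2\theta^2/8}.
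\]
For $\theta=t/\lambda$ we have $\tau=t/(2\lambda)+t^3/(24\lambda^3)+O(\lambda^{-5})$. Therefore
\[
\chi(t/\lambda)e^{-iLt/\lambda}\to e^{ibt}H(t),\qquad H(t)=\frac{e^{it^3/12-t^2/2}}{\sqrt{1-it/2}}.
\]
Fourier inversion and dominated convergence give, uniformly in $n$,
\[
\lambda|\langle n|\psi\rangle|^2=G\Big(\frac{n-L}\lambda-b\Big)+o(1),
\]
where $G(\xi)=\int H(t)e^{-i\xi t}dt/2\pi$. The function $G$ is continuous and not identically zero. It is non-negative, being a limit of non-negative numbers. Choosing $b$ with $G(-b)>0$ proves (\ref{local}).

\emph{The reference state.} Assume for now that $N$ is large and $M\le\epsilon_0N^{2/3}$, where $\epsilon_0=\delta^2/32$. Take $L=N-M+1\ge N/2$. Let $\rho_0$ be the product of $|\psi\rangle\langle\psi|$ and $M-1$ thermal states $2^{-\hat n-1}$. The thermal particle number has mean $M-1$ and variance $2(M-1)$. By Chebyshev's inequality it lies within $\delta\lambda/2$ of its mean with probability at least $1/2$. With (\ref{local}), $q_n=\Tr\rho_0\Pi_n$ thus obeys
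\begin{equation}\label{qn}
q_n\ge cN^{-1/3}\qquad\text{for }|n-N|\le\delta\lambda/2.
\end{equation}
Since $\rho_0$ is Gaussian, this already yields
\begin{equation}\label{low1}
\omega(N,M,\Delta)\ge c\min\{1,(1+\Delta)N^{-1/3}\}.
\end{equation}

\emph{Interference terms.} Let $X_{\theta\phi}=e^{i\theta\hat N}\rho_0e^{-i\phi\hat N}$. We show that there is a Gaussian state $\gamma_{\theta\phi}$ such that everywhere
\begin{equation}\label{dom}
\begin{gathered}
|W_{X_{\theta\phi}}|\le\kappa(\theta-\phi)\,W_{\gamma_{\theta\phi}},\\
\kappa(\vartheta)=(1+\lambda^2\sin^2\vartheta)^{1/4}e^{-(M-1)\sin^2\vartheta/9}.
\end{gathered}
\end{equation}
The operator $X_{\theta\phi}$ is a product over the modes, so we treat them separately. Put $\vartheta=\theta-\phi$.

The first factor is $|\psi'\rangle\langle\psi''|$ with two pure Gaussian states. Displacing either of them only translates the modulus of its Wigner function, so we may center both. A common symplectic transformation then brings their wave functions to the form $\pi^{-1/4}e^{\pm r/4}\exp(-e^{\pm r}x^2/2)$. With respect to $dx\,dy$, a Gaussian integration gives the modulus
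\[
\frac1{\pi\sqrt{\cosh r}}\exp\Big(-\frac{x^2+y^2}{\cosh r}\Big).
\]
This is $\sqrt{\cosh r}$ times the Wigner function of a thermal state. For the two covariance matrices $V'$ and $V''$, the symplectic invariant $\Tr(V'^{-1}V'')$ equals both $2\cosh2r$ and $2+(\lambda-\lambda^{-1})^2\sin^2\vartheta$. Hence $\cosh^2r\le1+\lambda^2\sin^2\vartheta$, which gives the first factor of $\kappa$.

Each of the other factors is $\frac12(e^{i\vartheta}/2)^{\hat n}$. By (\ref{Wz}), the modulus of its Wigner function is
\[
\frac{2}{\pi\sqrt E}\,e^{-6|\alpha_j|^2/E},\qquad E=5+4\cos\vartheta.
\]
Thermal states have Wigner functions $(2t/\pi)e^{-2t|\alpha_j|^2}$ with $0<t\le1$. For $E\ge3$ the modulus is $\sqrt E/3$ times the one with $t=3/E$. For $E\le3$ it is at most $1/\sqrt E$ times that of the vacuum. From $E=9-8\sin^2(\vartheta/2)=1+8\cos^2(\vartheta/2)$ we get
\[
1+2\sin^2\vartheta\le E\le9-2\sin^2\vartheta.
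\]
Both weights are therefore at most $(1-\frac29\sin^2\vartheta)^{1/2}\le e^{-\sin^2\vartheta/9}$. This proves (\ref{dom}).

\emph{The projected state.} Let $h$ be the largest odd integer not exceeding $\max\{1,\sqrt{(M-1)/\Lambda}\}$. Since $\Lambda\ge\ln2$, we have $h\ge c(1+\sqrt{M/\Lambda})$. With $\theta_k=2\pi k/h$, the operator
\[
Q=\frac1h\sum_{k=0}^{h-1}e^{i\theta_k(\hat N-N)}
\]
projects onto the particle numbers congruent to $N$ modulo $h$. Define the positive operator
\begin{equation}
R=hQ\rho_0Q+\frac1h\sum_{k\ne l}\kappa(\theta_k-\theta_l)\,\gamma_{\theta_k\theta_l}.
\end{equation}
Its first term equals $h^{-1}\sum_{k,l}e^{-iN(\theta_k-\theta_l)}X_{\theta_k\theta_l}$. The terms with $k=l$ are Gaussian states, and those with $k\neq l$ are compensated according to (\ref{dom}). Hence $W_R\ge0$. Integrating (\ref{dom}) also gives $|\Tr X_{\theta\phi}|\le\kappa(\theta-\phi)$, so that
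\[
\Tr R\le1+2S,\qquad S=\sum_{k=1}^{h-1}\kappa(\theta_k),
\]
while $\Tr R\,\Pi_N\ge hq_N$.

It remains to bound $S$, which vanishes for $h=1$. For $h\ge3$ put $\beta=(M-1)/h^2\ge\Lambda$. Because $h$ is odd, the numbers $|\sin\theta_k|$ are $\sin(\pi j/h)$ with $1\le j\le(h-1)/2$, each occurring twice. We use $2j/h\le\sin(\pi j/h)\le\pi j/h$ and
\[
\lambda^2/h^2\le2\beta N^{2/3}/M\le2\beta e^\Lambda.
\]
Together with $e^{\Lambda/4}\le e^{\beta j^2/4}$ these give
\begin{align*}
S&\le2e^{\Lambda/4}\sum_{j\ge1}(1+2\pi^2\beta j^2)^{1/4}e^{-4\beta j^2/9}\\
&\le2\sum_{j\ge1}(1+2\pi^2\beta j^2)^{1/4}e^{-7\beta j^2/36}\le C,
\end{align*}
uniformly for $\beta\ge\ln2$. By (\ref{qn}), the state $R/\Tr R$ shows that
\begin{equation}\label{low2}
\omega(N,M)\ge chN^{-1/3}\ge c\,(1+\sqrt{M/\Lambda})N^{-1/3}.
\end{equation}

Equations (\ref{low1}) and (\ref{low2}) prove the lower bound in (\ref{main}) for large $N$ and $M\le\epsilon_0N^{2/3}$. For larger $M$ we apply (\ref{low2}) to $\lfloor\epsilon_0N^{2/3}\rfloor$ modes and leave the rest empty, which gives $\omega\ge c$. For the finitely many remaining $N$, a coherent state gives $\omega\ge e^{-N}N^N/N!\ge c$.

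\section{Proof of Theorem 2}

In this section $K$ is fixed, $M=\lceil KN^{2/3}\rceil$, and $o(1)$ refers to $N\to\infty$.

\emph{The unavoidable error.} Inverting (\ref{lap}) gives
\[
w_n(u)=\frac1{2\pi}\int\frac{e^{i(2n+M)\arctan\tau-i\tau u}}{(1+\tau^2)^{M/2}}\,d\tau .
\]
For $M\ge2$ we have $(1+\tau^2)^{M/2}\ge1+M\tau^2/2$, and hence $|w_n|\le(2M)^{-1/2}$ for all $n$. The same inequality provides a dominating function after the substitution $\tau=tN^{-1/3}$. It follows that
\begin{align*}
N^{1/3}w_N(\nu+N^{1/3}\xi)&\to\frac1{2\pi}\int e^{-Kt^2/2-2it^3/3-i\xi t}dt\\
&=2^{-1/3}e^{2a^3/3+a\zeta}\Ai(\zeta+a^2),
\end{align*}
where $a=2^{-5/3}K$ and $\zeta=2^{-1/3}\xi$. The last step is a shift of the contour in Airy's integral. Choose $\zeta=-a^2-3$ and call the corresponding point $u_*$. Since $\Ai(-3)<0$ and $a^3/3=K^3/96$, we find $\sqrt{2M}\,w_N(u_*)\to-Y$ with
\[
Y=2^{1/6}\sqrt K\,|\Ai(-3)|\,e^{-K^3/96-3a}>0.
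\]
For any Wigner-positive state,
\[
0\le\sum_np_nw_n(u_*)\le p_Nw_N(u_*)+\frac{1-p_N}{\sqrt{2M}}.
\]
Thus $1-\omega(N,M)\ge Y/(1+Y)-o(1)$. This proves the first claim of the theorem and the left inequality in (\ref{even}).

For odd $N$, the condition $W_\rho(0)\ge0$ reads $\sum_n(-1)^np_n\ge0$. It implies $p_N\le1/2$, which is the left inequality in (\ref{odd}).

\emph{Location of the negativity.} For the right inequalities let $K\ge1$. We make $\Pi_N/d_N$ Wigner-positive by an admixture of small weight. Put $m=M-1$. The zeros of $L_N^m$ are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $2k+m+1$, $0\le k<N$, and off-diagonal entries $\sqrt{k(k+m)}$, $1\le k<N$. By Gershgorin's theorem they lie between $(\sqrt{N+m}-\sqrt N)^2$ and $(\sqrt{N+m}+\sqrt N)^2$. For large $N$ the zeros of $L_N^m(2u)$ are therefore contained in $[u_-,u_+]$, where $u_-=m^2/(10N)$ and
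\[
u_+=\tfrac12(\sqrt{N+M}+\sqrt N)^2=\nu-(1+o(1))\frac{M^2}{8N}.
\]
By (\ref{lag}), $w_N\ge0$ for $u\ge u_+$. For $u\le u_-$, factorizing the polynomial shows that
\begin{equation}\label{inner}
0\le(-1)^Nw_N\le w_0.
\end{equation}

Next consider $u_-\le u\le2M$. The single-mode matrix element $\langle N+m|D(\sqrt X)|N\rangle$ equals \cite{CG}
\[
\sqrt{N!/(N+m)!}\;X^{m/2}e^{-X/2}L_N^m(X)
\]
and has modulus at most one. With $L_N^m(0)=\binom{N+m}m$ and $(N+m)!/N!\ge N^m$ this gives
\[
|w_N(u)|/w_0(u)\le m!\,e^u(2uN)^{-m/2}.
\]
The logarithm of the right side is convex in $u$, so it suffices to check the endpoints. At $u=u_-$ Stirling's formula gives $(\sqrt5/e+o(1))^m$. At $u=2M$ we get at most $e^{2M}(M/4N)^{m/2}$. Both tend to zero, and hence
\begin{equation}\label{middle}
|w_N|\le o(1)\,w_0\qquad\text{uniformly on }[u_-,2M].
\end{equation}

\emph{The outer region.} Fix $0<\eta<1/2$ and invert (\ref{lap}) along $s=\sigma+iv$ with $\sigma=(1-\eta)M/(4N)$. Put $V=v^2/(1+\sigma)^2$ and $J=(1+\sigma)^2/(1-\sigma)^2$. For large $N$,
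\[
N(J-1)=\frac{(1-\eta)M}{(1-\sigma)^2}\le\Big(1-\frac\eta2\Big)M.
\]
Bernoulli's inequality $1+JV\le(1+V)^J$ then gives
\[
\frac{|F_N(\sigma+iv)|}{F_N(\sigma)}=\frac{(1+JV)^{N/2}}{(1+V)^{(N+M)/2}}\le(1+V)^{-\eta M/4}.
\]
Consequently $|w_N(u)|\le C(\eta M)^{-1/2}e^{\sigma u}F_N(\sigma)$. Moreover,
\[
\ln F_N(\sigma)\le-\nu\sigma+\tfrac12M\sigma^2-\tfrac23N\sigma^3.
\]
Inserting $u_+$ and $\sigma$, we obtain
\[
\sigma u_++\ln F_N(\sigma)\le-(1-\eta^3)K^3/96+o(1).
\]
With the abbreviation $\Gamma=\eta^{-1/2}e^{-(1-\eta^3)K^3/96}$, therefore,
\begin{equation}\label{outer}
|w_N(u)|\le C\,\Gamma M^{-1/2}e^{-\sigma(u_+-u)}.
\end{equation}

Cover $[2M,u_+]$ by the intervals $[u_j-\sqrt M,u_j]$, where $u_j=u_+-j\sqrt M\ge2M$ and $j\ge0$. For each $j$ take the squeezed state $\psi$ of Section III with $\lambda=N^{1/3}$, and the vacuum in the other $m$ modes. Choose $x_0$ such that
\[
\mathbb E(x^2+y^2)=x_0^2+\tfrac12(\lambda+\lambda^{-1})=u_j-M.
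\]
This is possible because $M\le u_j-M\le3N$ and $M\ge\lambda$. The variance of $x^2+y^2$ is
\[
2x_0^2/\lambda+\tfrac12(\lambda^2+\lambda^{-2})\le7N^{2/3}\le7M,
\]
so $x^2+y^2$ lies within $4\sqrt M$ of its mean with probability at least $9/16$. The empty modes contribute to $u$ an independent Gamma variable of shape $m$. By Stirling's formula its density is at least $c/\sqrt M$ within $5\sqrt M$ of $M$. The $U(M)$ average $\gamma_j$ of this Gaussian state is thus Wigner-positive, with radial density at least $c/\sqrt M$ on the $j$-th interval.

By (\ref{outer}), the weights $c_j=C\Gamma e^{-j\sigma\sqrt M}$ make the radial density of $\sum_jc_j\gamma_j$ at least $|w_N|$ on $[2M,u_+]$. Since $\sigma\sqrt M\ge K^{3/2}/8\ge1/8$, their sum is at most $C\Gamma$.

\emph{Conclusion.} By (\ref{inner}) and (\ref{middle}), the operator
\[
\frac{\Pi_N}{d_N}+\sum_jc_j\gamma_j+\Big[\frac{1-(-1)^N}2+o(1)\Big]\Pi_0
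\]
has a non-negative Wigner function for a suitable positive $o(1)$ term. Normalizing it gives, for large $N$,
\[
\omega(N,M)\ge\begin{cases}(1+C\Gamma)^{-1},&N\text{ even},\\(2+C\Gamma)^{-1},&N\text{ odd}.\end{cases}
\]
We may assume $\epsilon<1/4$ and choose $\eta^3=\epsilon/2$. Then $C\Gamma\le e^{-(1-\epsilon)K^3/96}$ for large $K$, which proves the right inequalities in (\ref{even}) and (\ref{odd}).

The constructed state is $U(M)$ invariant, so its $N$-particle part is proportional to $\Pi_N$. Conditioned on $\hat N=N$, its shots are those of the pure state with equal amplitudes on all configurations, as stated in the main text.

\begin{thebibliography}{99}
\bibitem{SK} K. Sakmann and M. Kasevich, Nat. Phys. {\bf 12}, 451 (2016); arXiv:1501.03224.
\bibitem{Reply} K. Sakmann and M. Kasevich, Reply to ``Comment on: `Single-shot simulations of dynamic quantum many-body systems'\,'', arXiv preprint (February 2017).
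\bibitem{DB} P. D. Drummond and J. Brand, arXiv:1610.07633.
\bibitem{Olsen} M. K. Olsen, J. F. Corney, R. J. Lewis-Swan, and A. S. Bradley, arXiv:1702.00282.
\bibitem{Hudson} R. L. Hudson, Rep. Math. Phys. {\bf 6}, 249 (1974).
\bibitem{Soto} F. Soto and P. Claverie, J. Math. Phys. {\bf 24}, 97 (1983).
\bibitem{LewisSwan} R. J. Lewis-Swan, M. K. Olsen, and K. V. Kheruntsyan, Phys. Rev. A {\bf 94}, 033814 (2016); arXiv:1605.07276.
\bibitem{CEG} U. Chabaud, P.-E. Emeriau, and F. Grosshans, Quantum {\bf 5}, 471 (2021); arXiv:2102.06193.
\bibitem{BS} R. S. Bondurant and J. H. Shapiro, Phys. Rev. D {\bf 30}, 2548 (1984); M. Kitagawa and Y. Yamamoto, Phys. Rev. A {\bf 34}, 3974 (1986).
\bibitem{Berry} M. V. Berry, Phil. Trans. R. Soc. Lond. A {\bf 287}, 237 (1977).
\bibitem{HZ} B. Hanin and S. Zelditch, arXiv:1901.06438.
\bibitem{Blakie} P. B. Blakie, A. S. Bradley, M. J. Davis, R. J. Ballagh, and C. W. Gardiner, Adv. Phys. {\bf 57}, 363 (2008).
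\bibitem{CG} K. E. Cahill and R. J. Glauber, Phys. Rev. {\bf 177}, 1857 (1969); {\bf 177}, 1882 (1969).
\bibitem{Stein} E. M. Stein, {\it Harmonic Analysis} (Princeton University Press, Princeton, 1993).
\end{thebibliography}

\end{document}
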